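\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\I}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Eg}[Thm]{Example}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}

\begin{document}

\title{Causal functional calculus under continuity alone}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The F\"ollmer--It\^o formula of Chiu and Cont for causal functionals assumes a uniform modulus of continuity for the second vertical derivative. We determine what happens when the derivatives are merely continuous in the $\pi$-topology. Along every c\`adl\`ag path with finite quadratic variation, the formula then holds outside a closed, well-ordered set of singular times. The Riemann sums may diverge at such times, and for continuous paths we characterise the sets that occur. We then construct a non-anticipative thinning of the partitions along which the left Riemann sums converge across all singular times. This gives the formula globally whenever its series of jumps converges absolutely, in particular for every continuous path. All results are proved for c\`adl\`ag paths with finite $p$-th variation, for every integer $p\ge2$.
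\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Motivation}

Fix a sequence $\pi=(\pi_n)$ of partitions of $[0,\infty)$ with vanishing mesh, and let $Q^\pi$ be the set of c\`adl\`ag paths with finite quadratic variation along $\pi$. F\"ollmer \cite{HF} proved It\^o's formula for every $x\in Q^\pi$ and every function with two continuous derivatives. Cont and Fourni\'e \cite{CF} extended it to path-dependent functionals, using Dupire's derivatives \cite{BD}, provided the partitions exhaust the jump times of $x$. Chiu and Cont \cite{CC} removed this restriction by means of the $\pi$-topology, in which F\"ollmer integrals are themselves continuous. Their main result \cite[Thm.~5.14]{CC} reads
\begin{align}
F(T,x_T)={}&F(0,x_0)+\int_0^T\D F(t,x_t)\,dt+\int_0^T\nabla F(t,x_{t-})\,dx\nonumber\\
&+\frac12\int_0^T\nabla^2F(t,x_{t-})\,d[x]^c\nonumber\\
&+\sum_{t\le T}\big(\Delta F(t,x_t)-\nabla F(t,x_{t-})\cdot\Delta x(t)\big),\label{eq:intro}
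\end{align}
where, $x^n$ being the step approximation of $x$ along $\pi_n$,
\begin{equation}\label{eq:introsum}
\int_0^T\nabla F(t,x_{t-})\,dx=\lim_n\sum_{\pi_n\ni t_i\le T}\nabla F(t_i,x^n_{t_i-})\cdot(x(t_{i+1})-x(t_i)).
\end{equation}

Besides continuity properties, this theorem requires $\nabla^2F$ to have a \emph{modulus of vertical continuity}, uniform in time and in $n$. For a function on $\R^m$ such a modulus comes from compactness. For a functional it is a further assumption: continuity at $x$ concerns the paths $x^n$, whereas Taylor's formula involves their vertical perturbations. The exact counterpart of F\"ollmer's theorem would say that \eqref{eq:intro} holds whenever $F$ and its derivatives are continuous. With the definition \eqref{eq:introsum}, this is false. The following result is proved in \S\ref{sec:proofs}.

\begin{Prop}\label{prop:intro}
Let $T>0$ and let $x\in Q^\pi$ have infinite variation on $(s,T)$ for every $s<T$. There is a causal functional $F$, defined on all c\`adl\`ag paths, such that $F$, $\D F$ and all $\nabla^kF$ are continuous in the $\pi$-topology and the sums in \eqref{eq:introsum} are unbounded.
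\end{Prop}

We show that this failure is confined to a countable set of times, and that it can be repaired without looking into the future. Suppose that $F,\D F,\nabla F,\nabla^2F$ are continuous on $Q^\pi$, and let $x\in Q^\pi$.
\begin{itemize}
\item There is a closed, well-ordered set $S\subset(0,\infty)$ such that \eqref{eq:intro}--\eqref{eq:introsum} hold on every interval $(a,b]$ disjoint from $S$. In particular they hold immediately to the right of \emph{every} time (Theorem~\ref{thm:local}).
\item There is a non-anticipative rule selecting subpartitions $\tau_n\subset\pi_n$ such that \eqref{eq:intro} holds on all of $[0,T]$, with the left Riemann sums taken along $\tau_n$. The only condition is that the series in \eqref{eq:intro} converge absolutely (Theorem~\ref{thm:global}). This condition is void for continuous paths and cannot be omitted in general.
\item For continuous $x$, the possible singular sets are exactly the closed, well-ordered sets of times to the left of which $x$ has locally infinite variation (Theorem~\ref{thm:sharp}).
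\end{itemize}
We prove these results for a class of functionals which also contains the class $C^{1,2}$ of \cite{CC}, and for paths with finite $p$-th variation of any integer order $p\ge2$. For $p>2$ the Riemann sums are compensated as in \cite{CP}. The theorem of Chiu and Cont is the case $p=2$ of Corollary~\ref{cor:empty}(i).

The proofs use the fact that continuity is assumed at every path of the domain. Perturbations made at times \emph{decreasing} to $t$ can be assembled into one path, since each of them can be hidden inside a single cell of the partitions at which the previous ones are observed. Continuity at that path gives uniform estimates to the right of $t$. These estimates hold for all nearby continuations of $x$, so a singular time can be detected before it is reached.

Formulas of higher order were obtained by Cont and Perkowski \cite{CP} for functionals of continuous paths whose derivatives are bounded on bounded sets and left-continuous for the uniform topology, and by Cont and Jin \cite{CJ} for fractional orders. Friz and Zhang \cite{FZ} and Li and Gao \cite{LG} treat functions of discontinuous paths by rough path methods, and Bielert \cite{FB} gives a rough functional formula. In other directions, Ananova and Cont \cite{AC} consider weakly differentiable functions, and Oberhauser \cite{HO} weakens the continuity of functionals under a family of semimartingale measures. To our knowledge, neither singular times nor their removal by thinning have been studied. Partitions made of stopping times were used for pathwise integration by Bichteler \cite{KB} and Karandikar \cite{RK}, who obtain almost sure convergence. Our rule is different, and no path is discarded as a null set.

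\subsection{Outline}

Section~\ref{sec:prelim} collects facts on $p$-th variation. Section~\ref{sec:smooth} introduces the domains and functionals and proves the gluing lemma. Section~\ref{sec:sing} studies singular times. The change of variable formulas are stated in Section~\ref{sec:ito}, and Section~\ref{sec:sharp} discusses their sharpness. The longer proofs are in Section~\ref{sec:proofs}.

\section{Preliminaries}\label{sec:prelim}
\subsection{Notations}

Let $D$ be the space of c\`adl\`ag paths $x:\R_+\to\R^m$. We put $x(0-)=x(0)$, $\Delta x(t)=x(t)-x(t-)$, $x_t=x(\cdot\wedge t)$ and $x_{t-}=x\I_{[0,t)}+x(t-)\I_{[t,\infty)}$. Tensors carry the Euclidean inner product and norm.

Each $\pi_n$ is an unbounded, locally finite subset of $\R_+$ containing $0$, and the mesh tends to zero on compacts. (The finite partitions of \cite{CC} may be prolonged arbitrarily.) The successor of $u\in\pi_n$ is $u^+$. We set
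\begin{gather*}
t'_n=\max\{u\in\pi_n:u<t\},\qquad t''_n=\min\{u\in\pi_n:u\ge t\},\\
x^n=\sum_{u\in\pi_n}x(u^+)\I_{[u,u^+)},
\end{gather*}
with $t'_n=0$ if $t=0$. Then $x^n\to x$ pointwise and locally boundedly. We have $\Delta x^n(u)=x(u^+)-x(u)$ if $0<u\in\pi_n$, and $\Delta x^n(u)=0$ otherwise. Since $x$ is c\`adl\`ag,
\begin{equation}\label{eq:inc}
\Delta x^n(t'_n)\to\Delta x(t),\qquad \Delta x^n(u_n)\to0\quad\text{if }u_n\to t,\ u_n\ne t'_n.
\end{equation}
Suppose that $\eps>0$ is not the size of a jump of $x$, and let $a<b$. By \eqref{eq:inc} and compactness, for large $n$ the map $t\mapsto t'_n$ is a bijection
\begin{equation}\label{eq:big}
\{t\in(a,b]:|\Delta x(t)|>\eps\}\longrightarrow\{u\in(a,b]:|\Delta x^n(u)|>\eps\}.
\end{equation}
We write $\sum^\eps$ for a sum restricted to $|\Delta x^n(u)|\le\eps$, always with such values of $\eps$.

\subsection{Paths with finite $p$-th variation}

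Throughout, $p\ge2$ is an integer.

\begin{Def}
A path $x\in D$ belongs to $V_p$ if the finite limits
\[
[x]^p(t)=\lim_n\sum_{u\le t}\Delta x^n(u)^{\otimes p},\qquad v(t)=\lim_n\sum_{u\le t}|\Delta x^n(u)|^p
\]
exist for all $t$, and $v^c(t)=v(t)-\sum_{s\le t}|\Delta x(s)|^p$ is continuous. We put $[x]^{p,c}(t)=[x]^p(t)-\sum_{s\le t}\Delta x(s)^{\otimes p}$.
\end{Def}

By \eqref{eq:big}, these series converge absolutely and
\begin{equation}\label{eq:small}
\begin{split}
\lim_{\eps\downarrow0}\lim_n\sideset{}{^\eps}\sum_{a<u\le b}|\Delta x^n(u)|^p&=v^c(b)-v^c(a),\\
\lim_{\eps\downarrow0}\lim_n\sideset{}{^\eps}\sum_{a<u\le b}\Delta x^n(u)^{\otimes p}&=[x]^{p,c}(b)-[x]^{p,c}(a).
\end{split}
\end{equation}
Thus $dv^c$ is an atomless measure which dominates the variation of $[x]^{p,c}$.

\begin{Rem}\label{rem:Vp}
We have $V_2=Q^\pi$. Indeed, F\"ollmer's definition asks that the measures $\sum_u(\xi\cdot\Delta x^n(u))^2\delta_u$, $\xi\in\R^m$, converge vaguely to measures with atoms $(\xi\cdot\Delta x(t))^2$. By \eqref{eq:inc}, the atom at $t>0$ is the limit of the mass at $t'_n<t$. So the distribution functions converge at the atoms too, and $x\in V_2$. The converse is immediate. F\"ollmer's definition agrees with that of \cite{CC} by \cite{CC18}.

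If $\sup_n\sum_{u\le T}|\Delta x^n(u)|^q<\infty$ for all $T$ and some real $q\in[1,p)$, then $x\in V_p$ with $v^c=0$, because the small increments contribute $O(\eps^{p-q})$.
\end{Rem}

For $z\in D$ let
\[
\|z\|=\sup_t|z(t)|+\sup_n\Big(\sum_u|\Delta z^n(u)|^p\Big)^{1/p}\in[0,\infty].
\]

\begin{Lem}\label{lem:Vp}
\begin{itemize}
\item[(i)] If $x,y\in V_p$, then $x\I_{[0,t)}+y\I_{[t,\infty)}\in V_p$.
\item[(ii)] $\|z\I_{[a,b)}\|\le3\|z\|$.
\item[(iii)] If $x^{[k]}\in V_p$ and $\|x^{[k]}-x\|\to0$, then $x\in V_p$.
\item[(iv)] If $x\in V_p$, then $\|x_s-x_t\|\to0$ as $s\downarrow t$, and $\|x_{t-}-x_s\|\to0$ as $s\uparrow t$, $s<t$.
\end{itemize}
\end{Lem}

\begin{proof}
(i) The increments of the new path are those of $x^n$ for $u<t'_n$ and those of $y^n$ for $u>t'_n$. The increment at $t'_n$ converges to its jump at $t$. Hence the limits exist, and the continuous parts are concatenated.

(ii) Each increment of $z\I_{[a,b)}$ is zero or equal to that of $z$, with at most two exceptions, which are bounded by $\sup|z|$.

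(iii) By H\"older's inequality, the two sums in the definition converge as $k\to\infty$, uniformly in $n$ and locally uniformly in $t$. The sums over jumps also converge locally uniformly, since $\sum_s|\Delta z(s)|^p\le\|z\|^p$ by \eqref{eq:inc}. So the limits exist for $x$, and $v^c$ is a locally uniform limit of continuous functions.

(iv) In both cases the uniform norm tends to zero. Apart from at most two increments, controlled by this norm, only cells $[u,u^+]$ lying strictly between $s$ and $t$ contribute. Given $\eps>0$, choose $s_0>t$ with $v(s_0)-v(t)<\eps$, respectively $s_0<t$ with $v(t-)-v(s_0)<\eps$. By \eqref{eq:inc}, there is $N$ such that for $n\ge N$ the sum of $p$-th powers over the cells strictly between $s_0$ and $t$ is less than $\eps$. For $n<N$, no cell lies between $s$ and $t$ once $s$ is close to $t$.
\end{proof}

We also need a sequential form of W.~H.~Young's observation \cite{WY} that left and right behaviour can differ only on a countable set.

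\begin{Lem}\label{lem:young}
Let $g^n:(a,b)\to\R^d$. Suppose that for every $t\in(a,b)$ and $\eps>0$ there are $c\in\R^d$ and a non-empty open interval $O$ with endpoint $t$ such that $\limsup_n\sup_K|g^n-c|\le\eps$ for all compact $K\subset O$. Then $g^n(w)$ has a limit as $(n,w)\to(\infty,t)$ for all but countably many $t$.
\end{Lem}

\begin{proof}
Let $E_\eps$ be the set of $t$ at which the oscillation of $g^n(w)$, as $(n,w)\to(\infty,t)$, exceeds $2\eps$. It meets none of the intervals $O$ associated with $\eps$. Each of its points is therefore isolated in $E_\eps$ from one side, so $E_\eps$ is countable.
\end{proof}

\section{Smooth functionals}\label{sec:smooth}
\subsection{Domains and continuity}

Following \cite{CC}, a non-empty set $\Omega\subset D$ is \emph{generic} if, for all $x\in\Omega$ and $t\ge0$, we have $x^n_t\in\Omega$ for large $n$, and $x_t+e\I_{[t,\infty)}\in\Omega$ for all $e$ in a convex neighbourhood of $0$ containing $-\Delta x(t)$. A causal functional is a map on $\Lambda=\{(t,x_t):t\ge0,\ x\in\Omega\}$.

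\begin{Def}[Full domains]
A generic set $\Omega$ is \emph{full} if for all $x\in\Omega\cap V_p$ and $t\ge0$ there is $\eta>0$ such that $\Omega$ contains every $y\in V_p$ with $y_t=x_t$ and $\sup|y-x_t|\le\eta$.
\end{Def}

The sets $D$ and $V_p$ are full. So are their subsets of paths whose values and left limits lie in a given open convex set, for instance positive paths.

For a functional $G$ put $G_-(t,x_t)=G(t,x_{t-})$ and $\Delta G=G-G_-$. When the path $x$ is understood, we abbreviate
\[
G(t)=G(t,x_t),\qquad G^n(t)=G(t,x^n_t).
\]

\begin{Def}[Continuity {\cite[Defs.~3.9, 3.11, 4.4]{CC}}]
$G$ is \emph{left-continuous} if for all $x\in\Omega$, $t\ge0$ and $u_n\to t$:
\begin{itemize}
\item[(L1)] $G(s)$ and $G_-(s)$ tend to $G_-(t)$ as $s\uparrow t$, $s<t$;
\item[(L2)] $G^n_-(u_n)\to G_-(t)$ if $u_n\le t'_n$, and $G^n(u_n)\to G_-(t)$ if $u_n<t'_n$.
\end{itemize}
It is \emph{right-continuous} if, in the same way:
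\begin{itemize}
\item[(R1)] $G(s)$ and $G_-(s)$ tend to $G(t)$ as $s\downarrow t$, $s>t$;
\item[(R2)] $G^n(u_n)\to G(t)$ if $u_n\ge t'_n$, and $G^n_-(u_n)\to G(t)$ if $u_n>t'_n$.
\end{itemize}
It is \emph{continuous} (in the $\pi$-topology) if it is both. It is \emph{locally bounded} if $\limsup_n\sup_{t\le T}|G^n(t)|<\infty$ for all $x\in\Omega$ and $T$.
\end{Def}

Conditions of this kind also hold along subsequences of $n$, as one sees by filling in the missing terms.

\subsection{The class $\C^{1,p}$}

The horizontal derivative $\D F(t,x_t)$ is the right derivative of $h\mapsto F(t+h,x_t)$ at $0$. The vertical derivative $\nabla F(t,x_t)$ is the derivative of $e\mapsto F(t,x_t+e\I_{[t,\infty)})$ at $0$.

\begin{Def}\label{def:class}
$\C^{1,p}(\Lambda)$ is the set of continuous $F:\Lambda\to\R$ such that $\D F$ and $\nabla F,\dots,\nabla^pF$ exist on $\Lambda$ and:
\begin{itemize}
\item[(i)] $\D F$ is right-continuous and locally bounded;
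\item[(ii)] $(\nabla^kF)_-$ is left-continuous for $1\le k\le p$, and $H:=(\nabla^pF)_-$ is locally bounded;
\item[(iii)] $\Gamma:=\nabla^pF-H$ satisfies $\Gamma(u_n,x^n_{u_n})\to0$ whenever $x\in\Omega$, $u_n\to t$ and $u_n>t'_n$.
\end{itemize}
\end{Def}

\begin{Eg}[Continuous derivatives]
If $F,\D F,\nabla F,\dots,\nabla^pF$ are continuous, then $F\in\C^{1,p}(\Lambda)$. Indeed, (iii) follows from (R2). If $G$ is continuous, $n_k\to\infty$ and $(u_k)$ is bounded, then $G^{n_k}(u_k)$ and $G_-^{n_k}(u_k)$ have convergent subsequences by (L2) and (R2). This gives local boundedness, as in \cite[Lem.~4.5]{CC}.
\end{Eg}

\begin{Eg}[The class of Chiu and Cont]
For $p=2$, conditions (i) and (ii) are those of \cite[Def.~4.11]{CC}. The remaining requirement there is a modulus of vertical continuity.\footnote{In the wording of \cite[Def.~4.11]{CC} the modulus is attached to $(\nabla^2F)_-$. The proof there uses it for $\nabla^2F$, and we read the definition in this way. Example~\ref{eg:needed} shows that one must.} Such a modulus for $\nabla^pF$ gives, for each $x$ and $T$, an increasing $\omega:\R_+\to\R_+$ with $\omega(0+)=0$ such that
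\begin{equation}\label{eq:mod}
|\Gamma(u,x^n_{u-}+\theta\Delta x^n(u)\I_{[u,\infty)})|\le\omega(|\Delta x^n(u)|)
\end{equation}
for $u\le T$, $\theta\in[0,1]$ and large $n$. By \eqref{eq:inc} this implies (iii). So $\C^{1,2}(\Lambda)$ contains the class $C^{1,2}(\Lambda)$ of \cite{CC}.
\end{Eg}

Condition (iii) concerns one path at a time and involves no vertical perturbation. On a full domain, a gliding hump argument makes it uniform.

\begin{Lem}[Gluing]\label{lem:glue}
Let $\Omega$ be full, $F\in\C^{1,p}(\Lambda)$, $x\in\Omega\cap V_p$ and $t\ge0$. Let $y^{[k]}\in V_p$ agree with $x$ on $[0,t]$ and satisfy $\|y^{[k]}-x_t\|\to0$. Let $n_k\to\infty$, $e_k\to0$, and $0<u_k\in\pi_{n_k}$ with $t\le u_k\to t$. If the paths
\[
z^{[k]}=(y^{[k]})^{n_k}_{u_k-}+e_k\I_{[u_k,\infty)}
\]
belong to $\Omega$, then $\Gamma(u_k,z^{[k]})\to0$.
\end{Lem}

\begin{proof}
The hypotheses pass to subsequences, so it suffices to prove the conclusion along one subsequence. Let $a_k$ be the first point of $\pi_{n_k}$ in $(t,\infty)$, let $b_k=u_k^+$, and let $c_k=2b_k-u_k$. Then $t<a_k\le b_k<c_k\to t$. With $\eta$ given by fullness, extract a subsequence such that $n_k$ increases strictly and
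\[
c_{k+1}<a_k,\qquad\sum_k\big(\|y^{[k]}-x_t\|+|e_k|\big)\le\eta.
\]
Define
\[
y=\begin{cases}y^{[k]}&\text{on }[a_k,b_k),\\ y^{[k]}(u_k)+e_k&\text{on }[b_k,c_k),\\ x_t&\text{outside }\bigcup_k[a_k,c_k).\end{cases}
\]
By Lemma~\ref{lem:Vp}(ii), $\|(y-x_t)\I_{[a_k,c_k)}\|\le6(\|y^{[k]}-x_t\|+|e_k|)$, which is summable. Making only finitely many of these modifications of $x_t$ gives a path in $V_p$, by Lemma~\ref{lem:Vp}(i). Hence $y\in V_p$ by Lemma~\ref{lem:Vp}(iii). Since $\sup|y-x_t|\le\eta$, we get $y\in\Omega$.

The points of $\pi_{n_k}\cap[0,u_k]$ lie in $[0,t]\cup[a_k,b_k)$, where $y=y^{[k]}$. Moreover $y(u_k^+)=y^{[k]}(u_k)+e_k$. Therefore $y^{n_k}_{u_k}=z^{[k]}$. As $u_k>t'_{n_k}$, Definition~\ref{def:class}(iii) applied to $y$ concludes the proof.
\end{proof}

\section{Singular times}\label{sec:sing}

Fix $F\in\C^{1,p}(\Lambda)$ and $x\in\Omega\cap V_p$. For $r\le u$ in $\pi_n$ put
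\[
P^n(r,u)=\sum_{k=1}^{p-1}\frac1{k!}\big\langle\nabla^kF(r,x^n_{r-}),(x(u)-x(r))^{\otimes k}\big\rangle,
\]
and set
\[
P^n(u)=P^n(u,u^+),\qquad I_n(r,u)=\sum_{w\in\pi_n\cap[r,u)}P^n(w).
\]
For $p=2$, $I_n$ is an uncompensated left Riemann sum. The corresponding jump terms are
\[
P(t)=\sum_{k=1}^{p-1}\frac1{k!}\big\langle\nabla^kF(t,x_{t-}),\Delta x(t)^{\otimes k}\big\rangle,\qquad R(t)=\Delta F(t)-P(t).
\]
The functions $\D F(t)=\lim_n(\D F)^n(t)$ and $H(t)=\lim_nH^n(t'_n)$ are bounded on compacts. They are right- and left-continuous respectively, hence Borel. Whenever $\sum_{a<t\le b}|R(t)|<\infty$, we may therefore define
\[
J(a,b)=F(b)-F(a)-\int_a^b\D F(t)\,dt-\frac1{p!}\int_a^b\langle H,d[x]^{p,c}\rangle-\sum_{a<t\le b}R(t).
\]
This quantity is additive in the interval, and $t\mapsto J(a,t)$ is c\`adl\`ag with jumps $P(t)$. A change of variable formula asserts that $J$ is a limit of Riemann sums.

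\begin{Def}[Singular times]
An interval $[a,b]$ is \emph{regular} if $\sum_{a<t\le b}|R(t)|<\infty$ and
\[
\max\{|I_n(r,u)-J(r,u)|:r\le u\text{ in }\pi_n\cap[a,b]\}\longrightarrow0.
\]
A time is \emph{singular} if no regular interval is a neighbourhood of it in $\R_+$. The closed set of singular times is denoted by $S(F,x)$.
\end{Def}

If two regular intervals overlap in more than a point, their union is regular by additivity. Hence every compact interval disjoint from $S(F,x)$ is regular. If $[a,c]$ is regular and $a<b<c$, then taking for $r$ and $u$ the first points of $\pi_n$ after $a$ and $b$ gives
\begin{equation}\label{eq:pointwise}
\sum_{w\in\pi_n\cap(a,b]}P^n(w)\longrightarrow J(a,b).
\end{equation}
Note also that $P^n(0)\to0$, by (L2) at $t=0$.

If $\Delta x^n(u)\ne0$, put
\[
R^n(u)=F^n(u)-F^n_-(u)-P^n(u),\qquad
\rho^n(u)=\frac{\big|R^n(u)-\frac1{p!}\langle H^n(u),\Delta x^n(u)^{\otimes p}\rangle\big|}{|\Delta x^n(u)|^p}.
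\]
Otherwise put $R^n(u)=\rho^n(u)=0$. By (L2), (R2) and \eqref{eq:inc},
\begin{equation}\label{eq:Rjump}
R^n(t'_n)\to R(t)\qquad(t>0).
\end{equation}
Taylor's formula with Lagrange remainder gives $\theta\in[0,1]$, depending on $n$ and $u$, such that
\begin{equation}\label{eq:taylor}
\rho^n(u)\le|\Gamma(u,x^n_{u-}+\theta\Delta x^n(u)\I_{[u,\infty)})|.
\end{equation}

The following criterion holds on any generic domain.

\begin{Prop}\label{prop:crit}
Suppose that $\limsup_n\sup_{[a,b]}\rho^n<\infty$, and that $\rho^n(u_n)\to0$ whenever $t\le u_n\to t\in(a,b)$. Then $[a,b]$ is regular.
\end{Prop}

\begin{proof}
See \S\ref{sec:proofs}.
\end{proof}

\begin{Prop}\label{prop:right}
Let $\Omega$ be full and $t\ge0$.
\begin{itemize}
\item[(i)] If $t\le u_n\to t$, then $\rho^n(u_n)\to0$.
\item[(ii)] $[t,t+\eta]$ is regular for some $\eta>0$.
\item[(iii)] If $t\in S(F,x)$, there are $n_k\to\infty$ and $u_k\in\pi_{n_k}$ with $t>u_k\to t$, such that $\rho^{n_k}(u_k)\to\infty$ and $\Delta x^{n_k}(u_k)\to0$.
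\end{itemize}
\end{Prop}

\begin{proof}
(i) We may assume $0<u_n\in\pi_n$. Use \eqref{eq:taylor} and apply Lemma~\ref{lem:glue} with $y^{[n]}=x_{u_n}$ and $e_n=\theta\Delta x^n(u_n)$. Its hypotheses hold by Lemma~\ref{lem:Vp}(i), (iv) and \eqref{eq:inc}.

(ii) By (i), $\rho^n\le1$ on $[t,t+\eta]$ for some $\eta>0$ and all large $n$. Now apply Proposition~\ref{prop:crit}.

(iii) By (i) and Proposition~\ref{prop:crit}, $\rho^{n_k}(u_k)\to\infty$ for some $(n_k,u_k)\to(\infty,t)$. By (i) again, $u_k<t$ eventually. If $\Delta x(t)\ne0$, then $\rho^n(t'_n)$ has a finite limit by \eqref{eq:Rjump}, so $u_k\ne t'_{n_k}$ eventually. Whether or not $\Delta x(t)=0$, \eqref{eq:inc} now gives $\Delta x^{n_k}(u_k)\to0$.
\end{proof}

We next measure how far a stopped path is from becoming singular, over all its possible futures.

\begin{Def}[Distance to singularity]
For $x\in\Omega\cap V_p$, let
\[
\delta(t,x_t)=1\wedge\inf\big\{s-t+\|y_{s-}-x_t\|:\ y\in\Omega\cap V_p,\ y_t=x_t,\ t<s\in S(F,y)\big\}.
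\]
\end{Def}

\begin{Prop}\label{prop:delta}
Let $\Omega$ be full and write $\delta(t)=\delta(t,x_t)$.
\begin{itemize}
\item[(i)] $\liminf_{s\downarrow t}\delta(s)\ge\delta(t)>0$ for every $t\ge0$.
\item[(ii)] The left limit $\delta(t-)$ exists for every $t>0$, and it vanishes if $t\in S(F,x)$.
\end{itemize}
\end{Prop}

\begin{proof}
Suppose $\delta(t)=0$. Then there are $y^{[k]}\in\Omega\cap V_p$ equal to $x$ on $[0,t]$, and $s_k\in S(F,y^{[k]})$, with $t<s_k\to t$ and $\|y^{[k]}_{s_k-}-x_t\|\to0$. Apply Proposition~\ref{prop:right}(iii) and \eqref{eq:taylor} to $y^{[k]}$. We obtain $n_k\ge k$, $u_k\in\pi_{n_k}\cap(t,s_k)$ and $|e_k|\le1/k$ such that
\[
\big|\Gamma\big(u_k,(y^{[k]})^{n_k}_{u_k-}+e_k\I_{[u_k,\infty)}\big)\big|\ge1.
\]
Since $u_k<s_k$, we may replace $y^{[k]}$ by $y^{[k]}_{s_k-}$ here. This contradicts Lemma~\ref{lem:glue}. Hence $\delta(t)>0$.

For $r<s$, a pair admissible in the infimum at time $s$ is admissible at time $r$. Therefore
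\[
\delta(r)\le\delta(s)+(s-r)+\|x_s-x_r\|.
\]
With Lemma~\ref{lem:Vp}(iv), this proves (i). It also gives $\limsup_{r\uparrow t}\delta(r)\le\liminf_{s\uparrow t}\delta(s)$, so $\delta(t-)$ exists. If $t\in S(F,x)$, then $\delta(r)\le t-r+\|x_{t-}-x_r\|\to0$ as $r\uparrow t$.
\end{proof}

\section{Pathwise integration and change of variable formulas}\label{sec:ito}

\begin{Thm}[Change of variable formula between singular times]\label{thm:local}
Let $\Omega$ be full, $F\in\C^{1,p}(\Lambda)$ and $x\in\Omega\cap V_p$. Then $S(F,x)$ is a closed, well-ordered, hence countable, subset of $\R_+$ not containing $0$. If $(a,b]\cap S(F,x)=\emptyset$, then
\begin{align}
F(b,x_b)={}&F(a,x_a)+\int_a^b\D F(t,x_t)\,dt+\int_a^b\nabla F(t,x_{t-})\,dx\nonumber\\
&+\frac1{p!}\int_a^b\big\langle\nabla^pF(t,x_{t-}),d[x]^{p,c}\big\rangle\label{eq:main}\\
&+\sum_{a<t\le b}\Big(\Delta F(t,x_t)-\sum_{k=1}^{p-1}\frac1{k!}\big\langle\nabla^kF(t,x_{t-}),\Delta x(t)^{\otimes k}\big\rangle\Big),\nonumber
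\end{align}
where the series converges absolutely and the following limit exists:
\begin{equation}\label{eq:int}
\int_a^b\nabla F(t,x_{t-})\,dx:=\lim_n\sum_{u\in\pi_n\cap(a,b]}P^n(u,u^+).
\end{equation}
\end{Thm}

\begin{proof}
By Proposition~\ref{prop:right}(ii), $0\notin S(F,x)$, and every $t$ is followed by an interval $(t,t+\eta)$ free of singular times. So $S(F,x)$ contains no strictly decreasing sequence. Suppose $(a,b]$ misses $S(F,x)$. Then so does $(a,c]$ for some $c>b$. The interval $[a,c]$ is a union of two overlapping regular intervals, one of which is given by Proposition~\ref{prop:right}(ii) at $a$. Now \eqref{eq:pointwise} is the assertion.
\end{proof}

\begin{Cor}\label{cor:empty}
Let $F\in\C^{1,p}(\Lambda)$ and $x\in\Omega\cap V_p$. Then $S(F,x)=\emptyset$, and \eqref{eq:main}--\eqref{eq:int} hold for all $a<b$, in each of the following cases:
\begin{itemize}
\item[(i)] $\Omega$ is generic and \eqref{eq:mod} holds for every $T$;
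\item[(ii)] $\Omega$ is full and $\nabla^pF$ is bounded on $\{(t,y_t)\in\Lambda:t+\sup|y_t|\le K\}$ for every $K$.
\end{itemize}
\end{Cor}

\begin{proof}
In both cases \eqref{eq:taylor} gives the bound in Proposition~\ref{prop:crit}. Its second hypothesis follows from \eqref{eq:mod} and \eqref{eq:inc} in case (i), and from Proposition~\ref{prop:right}(i) in case (ii).
\end{proof}

To integrate across singular times, we stop updating the integrand whenever the discretisation error accumulated so far exceeds the distance to singularity.

\begin{Def}[Causal thinning]\label{def:thin}
Let $\Omega$ be full. Define $\tau_n=\tau_n(F,x)\subset\pi_n$ by examining the points of $\pi_n$ in increasing order. The point $0$ is kept, and $E_n(0)=0$. For $0<u\in\pi_n$, let $r_0<\dots<r_l$ be the points kept before $u$, put $r_{l+1}=u$, and set
\[
E_n(u)=\sum_{i=0}^lP^n(r_i,r_{i+1})-J(0,u).
\]
The point $u$ is discarded if $E_n(u)$ is defined and $|E_n(u)|>\delta(u,x_u)$. Otherwise it is kept.
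\end{Def}

Whether $u\in\tau_n$ depends only on $x_u$, so the decision precedes the next increment of the path. As in \cite{CC}, causality carries no measurability requirement. We denote by $r^*$ the successor of $r$ in $\tau_n$.

\begin{Thm}[Global change of variable formula]\label{thm:global}
Let $\Omega$ be full, $F\in\C^{1,p}(\Lambda)$ and $x\in\Omega\cap V_p$.
\begin{itemize}
\item[(i)] For every $t\ge0$ there is $\eta>0$ such that $\tau_n$ and $\pi_n$ coincide on $[t,t+\eta]$ for large $n$. In particular, the mesh of $\tau_n$ tends to zero on compacts.
\item[(ii)] Suppose that the series in \eqref{eq:main} converges absolutely on $(0,T]$, as it does if $x$ has finitely many jumps there. Then the limit
\[
\int_0^T\nabla F(t,x_{t-})\,dx:=\lim_n\sum_{\tau_n\ni r\le T}\ \sum_{k=1}^{p-1}\frac1{k!}\big\langle\nabla^kF(r,x^n_{r-}),(x(r^*)-x(r))^{\otimes k}\big\rangle
\]
exists, and \eqref{eq:main} holds with $a=0$, $b=T$.
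\end{itemize}
\end{Thm}

\begin{proof}
See \S\ref{sec:proofs}.
\end{proof}

\begin{Rem}[The integral is intrinsic]
The rule refers to $F$, but the limit depends only on the integrands $(\nabla^kF)_-$, $1\le k<p$. As a function of $T$, it is c\`adl\`ag, vanishes at $0$ and has jumps $P(t)$. To the right of every time, its increments are given by \eqref{eq:int}. These properties determine it: the difference of two such functions is continuous and constant to the right of every point, hence zero. In particular, if $p=2$ and $\nabla F$ is $\Lambda$-integrable in the sense of \cite[Def.~5.4]{CC}, the two integrals coincide, since that of \cite{CC} has the same properties.
\end{Rem}

\section{Sharpness}\label{sec:sharp}

Let $U(x)$ be the set of $t>0$ such that $x$ has infinite variation on $(s,t)$ for every $s<t$. For a typical Brownian path, $U(x)=(0,\infty)$.

\begin{Thm}[Characterisation of singular sets]\label{thm:sharp}
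Let $x\in V_p$.
\begin{itemize}
\item[(i)] Let $S_0\subset U(x)$ be well-ordered and closed in $\R_+$. There is a functional $F$ on $\Omega=D$ such that $F$, $\D F$ and all $\nabla^kF$ are continuous and vanish along $x$, and $S(F,x)=S_0$. The sums in \eqref{eq:int} are unbounded whenever $(a,b]$ meets $S_0$.
\item[(ii)] If $\Omega$ is full, $x\in\Omega$ is continuous and $F\in\C^{1,p}(\Lambda)$, then $S(F,x)\subset U(x)$.
\end{itemize}
Thus the singular sets of a continuous path are exactly the closed, well-ordered subsets of $U(x)$.
\end{Thm}

The condition on the series in Theorem~\ref{thm:global}(ii) is not automatic.

\begin{Prop}\label{prop:series}
For $m=1$, there are $x\in V_p$ and a functional $F$ on $\Omega=D$, with $F$, $\D F$ and all $\nabla^kF$ continuous, such that $R\le0$ and $\sum_{t\le1}R(t)=-\infty$.
\end{Prop}

Both results are proved in \S\ref{sec:proofs}. Finally, neither Definition~\ref{def:class}(iii) nor fullness can be omitted, whatever subpartitions are used.

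\begin{Eg}\label{eg:needed}
Let $m=1$, $\pi_n=\{i2^{-n}:i\ge0\}$ and $x(t)=t$. There is a continuous functional $F$ on $\Omega=D$ with vertical derivatives of all orders, such that
\[
\D F=0,\qquad(\nabla^kF)_-=0\quad(k\ge1),\qquad F(t,x_t)=(t-1)^+.
\]
So \eqref{eq:main} on $(0,2]$ would read $1=0$. Moreover, $F$ is of class $\C^{1,p}$ on a generic set containing $x$.
\end{Eg}

\begin{proof}
Let $\chi:\R\to[0,1]$ be smooth, equal to $0$ near $0$ and to $1$ near $1$. In this proof $(\cdot)^+$ denotes the positive part. Let $\sigma(y)=\inf\{s:y(s)\ne s\}$. For $1<u\in\pi_n$ put
\begin{align*}
\kappa_{n,u}(y)&=\Big(1-2^{n+5}\int_0^{u-2^{-n}}|y-x^n|\,ds\Big)^+,\\
B_{n,u}(t,y_t)&=\sum_{s\le t}\big(1-2^{n+1}|s-u|\big)^+\chi(2^n\Delta y(s)),
\end{align*}
and define
\[
F_n=2^{-n}\sum_{1<u\in\pi_n}\kappa_{n,u}\,\chi(B_{n,u}),\qquad F(t,y_t)=(\sigma(y_t)-1)^++\sum_nF_n(t,y_t).
\]
Since $B_{n,u}$ vanishes up to time $u-2^{-n-1}$, each $F_n$ is causal. It is continuous by \eqref{eq:inc} and \eqref{eq:big}.

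Call $n$ \emph{active} for $y$ if some $\kappa_{n,u}(y)\ne0$. As $\int_0^{1/2}|x^n-x|=2^{-n-2}$, this forces
\[
\tfrac78<2^{n+2}\int_0^{1/2}|y-x|<\tfrac98,\qquad\int_0^1|y-x|<2^{-n}.
\]
So at most one $n$ is active. Also $\sigma(y_t)=\sigma(y)\wedge t$ is unaffected by vertical perturbations at $t$. The claims on the derivatives and on $F(t,x_t)$ follow.

We check continuity at $y$, noting that $\sigma(y^k)=0$. If $\sigma(y)<1$, then $\int_0^1|y-x|>0$. Only finitely many $n$ can then be active for $y$ or for some $y^k$ with $k$ large, and continuity follows from that of the $F_n$.

If $\sigma(y)\ge1$, no $n$ is active for $y$, so $F(t,y_t)=F(t,y_{t-})=(t\wedge\sigma(y)-1)^+$. For $k\ge2$, only $n=k$ can be active for $y^k$. Along $y^k$, the term $\kappa_{k,u}\chi(B_{k,u})$ lies in $[0,1]$, and equals $\I_{\{t\ge u\}}$ if $u+2^{-k}<\sigma(y)$. For fixed $\eps>0$ and large $k$, it vanishes for all $u>\sigma(y)+\eps$. Hence $F(t,y^k_t)$, and likewise $F(t,y^k_{t-})$, converge locally uniformly to $(t\wedge\sigma(y)-1)^+$. This proves continuity.

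Let $\Omega_0$ consist of the paths which equal $x$ on $[0,t_0)$, for some $t_0\in[0,\infty]$, and are step functions afterwards. This set is generic. Let $y\in\Omega_0$ and $t'_n<u_n\to t$. For large $n$, either $\Delta y^n(u_n)=0$, or $t<t_0$ and $\Delta y^n(u_n)=2^{-n}$. In the second case, either $u_n\le1$ or only $n$ can be active for $y^n$. In all cases $F$ is constant under small vertical perturbations of $(u_n,y^n_{u_n})$. So Definition~\ref{def:class}(iii) holds on $\Omega_0$.
\end{proof}

\section{Technical proofs}\label{sec:proofs}

\begin{proof}[\bf Proof of Proposition~\ref{prop:crit}]
We separate horizontal from vertical increments as in \cite{BD,CF,CC}, and large from small increments as in \cite{HF}.

Let $n$ be large and $w\in\pi_n\cap[0,b]$. The function $t\mapsto F(t,x^n_w)$ is continuous on $[w,w^+]$ and has the bounded right derivative $(\D F)^n(t)$ on $[w,w^+)$. It is therefore Lipschitz, and is the integral of this derivative. For $u\in\pi_n\cap(a,b]$ we obtain
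\begin{equation}\label{eq:tele}
\sum_{w\in\pi_n\cap(a,u)}P^n(w)=F^n_-(u)-F^n(a)-\int_a^u(\D F)^n\,dt-\sum_{a<w<u}R^n(w).
\end{equation}
By (R2), $F^n(a)\to F(a)$, and $(\D F)^n\to\D F$ pointwise and boundedly on $[a,b]$.

The bounds on $\rho^n$ and $H^n$ give a constant $K$ such that $|R^n(w)|\le K|\Delta x^n(w)|^p$ on $[a,b]$ for large $n$. By \eqref{eq:Rjump}, $|R(t)|\le K|\Delta x(t)|^p$ on $(a,b]$. So the series converges absolutely, and we may set
\[
A(s)=\frac1{p!}\int_a^s\langle H,d[x]^{p,c}\rangle+\sum_{a<t\le s}R(t).
\]

\emph{Step 1: $\sum_{a<w\le s}R^n(w)\to A(s)$ for $s\in(a,b]$.}
Lemma~\ref{lem:young} applies to $\rho^n$, with intervals to the right of $t$, by hypothesis. It applies to $H^n$, with intervals to the left of $t$, by (L2). Hence, for all $t\in(a,b)$ outside a countable set,
\begin{equation}\label{eq:good}
\rho^n(w)\to0,\qquad H^n(w)\to H(t)\qquad\text{as }(n,w)\to(\infty,t).
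\end{equation}
The limits are identified by taking $w=t$ and $w=t'_n$ respectively. At such a time $H$ is continuous, since $H(d)=\lim_nH^n(d'_n)$ for every $d$.

Divide $(a,s]$ into $j$ intervals $(c,d]$ of equal length. On $(c,d]$ put
\[
h_j=H(d),\qquad g_j=\limsup_n\sup_{c<w\le d}\big(\rho^n(w)+|H^n(w)-H(d)|\big).
\]
These step functions are uniformly bounded. By \eqref{eq:good}, $h_j\to H$ and $g_j\to0$ outside a countable set, hence $dv^c$-almost everywhere. For $w\in(c,d]$,
\[
\Big|R^n(w)-\frac1{p!}\langle H(d),\Delta x^n(w)^{\otimes p}\rangle\Big|\le\big(\rho^n(w)+|H^n(w)-H(d)|\big)|\Delta x^n(w)|^p.
\]
Applying \eqref{eq:small} on each of the $j$ intervals, we find
\[
\limsup_{\eps\downarrow0}\limsup_n\Big|\sideset{}{^\eps}\sum_{a<w\le s}R^n(w)-\frac1{p!}\int_a^s\langle H,d[x]^{p,c}\rangle\Big|\le\int_a^s(g_j+|h_j-H|)\,dv^c.
\]
The right-hand side tends to zero as $j\to\infty$. By \eqref{eq:big} and \eqref{eq:Rjump}, the sum over the remaining increments converges to the sum of $R(t)$ over the jumps in $(a,s]$ larger than $\eps$. Letting $\eps\downarrow0$ completes Step~1.

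\emph{Step 2: uniformity.}
Let $u_n\in\pi_n\cap(a,b]$. Passing to a subsequence, assume that $u_n\to s$ and that one of the following cases holds for all $n$.

If $u_n\ge s$, then $F^n_-(u_n)\to F(s)$ by (R2). The sums of $R^n$ over $(a,u_n)$ and $(a,s]$ differ by terms with $w\in[s,u_n]$. Their total is asymptotically at most $K(v(s+\eta)-v(s))$, for every $\eta>0$. Hence $\sum_{a<w<u_n}R^n(w)\to A(s)$.

If $u_n<s$, then $F^n_-(u_n)\to F_-(s)$ by (L2). The two sums differ by $R^n(s'_n)$, which tends to $R(s)$, and by terms whose total is asymptotically at most $K(v(s-)-v(s-\eta))$, for every small $\eta>0$. Hence $\sum_{a<w<u_n}R^n(w)\to A(s-)$.

In both cases the right-hand side of \eqref{eq:tele} at $u=u_n$ has the same limit as $J(a,u_n)$. Thus
\[
\max_{u\in\pi_n\cap(a,b]}\Big|\sum_{w\in\pi_n\cap(a,u)}P^n(w)-J(a,u)\Big|\to0.
\]
Finally, $P^n(a)\to0$ along those $n$ for which $a\in\pi_n$. This was noted for $a=0$. For $a>0$ it follows from $F^n(a)-F^n_-(a)\to0$ and $|R^n(a)|\le K|\Delta x^n(a)|^p\to0$. Taking differences shows that $[a,b]$ is regular.
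\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:global}]
By Proposition~\ref{prop:right}(ii), the set of $T$ with $\sum_{t\le T}|R(t)|<\infty$ is an interval $[0,\zeta)$, where $0<\zeta\le\infty$. On this interval write $J(t)=J(0,t)$. Call $t<\zeta$ \emph{good} if
\[
\max\{|E_n(u)|:u\in\pi_n,\ u\le t''_n\}\longrightarrow0.
\]
The time $0$ is good, and so is any time smaller than a good one.

\emph{Step 1: propagation along regular intervals.}
Suppose that $a$ is good, that $[a,b]\subset[0,\zeta)$ is regular, and that $\delta\ge c>0$ on $[a,b]$. Let $u\in\pi_n\cap[a,b]$. If all points of $\pi_n\cap[a,u)$ have been kept, then
\[
E_n(u)=E_n(a''_n)+I_n(a''_n,u)-J(a''_n,u).
\]
The right-hand side is bounded in absolute value by some $\eps_n\to0$ independent of $u$. Once $\eps_n\le c$, the point $u$ is kept too. By induction, for large $n$ all points of $\pi_n\cap[a,b]$ are kept and satisfy $|E_n|\le\eps_n$. In particular every $t<b$ is good.

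By Propositions~\ref{prop:right}(ii) and \ref{prop:delta}(i), this step applies to every good $a$, with some $b>a$.

\emph{Step 2: passage to a limit time.}
Let $0<t<\zeta$ and suppose that every $s<t$ is good. We show that $t$ is good.

Assume first that $\delta(t-)>0$. By Proposition~\ref{prop:delta}, $t$ is not singular and $\delta$ is bounded away from zero near $t$. Step~1 applies to an interval containing $t$ in its interior.

Assume now that $\delta(t-)=0$, and let $\eps>0$. Choose $s<t$ such that on $[s,t)$ we have $\delta\le\eps$ and the oscillation of $J$ is at most $\eps$. By (L2) for the functionals $(\nabla^kF)_-$, and since $x$ is c\`adl\`ag, we may take $s$ so close to $t$ that, for large $n$ and $r,u\in\pi_n$,
\begin{align*}
|P^n(r,u)|&\le\eps&&\text{if }s\le r<u\le t'_n,\\
|P^n(r,t''_n)-P(t)|&\le\eps&&\text{if }s\le r\le t'_n.
\end{align*}
By Step~1 at $s$, the point $s''_n$ is kept for large $n$. Let $u\in\pi_n\cap(s''_n,t''_n]$, and let $r$ be the last point kept before $u$. Then $s\le r\le t'_n$ and
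\[
E_n(u)=E_n(r)+P^n(r,u)-(J(u)-J(r)).
\]
Because $r$ was kept, $|E_n(r)|\le\delta(r)\le\eps$. If $u<t$, it follows that $|E_n(u)|\le3\eps$. If $u=t''_n$, we use $\Delta J(t)=P(t)$ to get
\[
|E_n(u)|\le3\eps+|J(t''_n)-J(t)|=3\eps+o(1).
\]
Since $s$ is good and $\eps$ is arbitrary, $t$ is good.

\emph{Step 3: conclusion.}
By Steps 1 and 2, the supremum of the good times cannot be less than $\zeta$. So every $t<\zeta$ is good, and Step~1 gives the first assertion of (i) for such $t$. All points $u\ge\zeta$ are kept by definition, which gives it for $t\geq\zeta$. Every open interval thus meets $\tau_n$ for large $n$, and the assertion on the mesh follows.

Let $T<\zeta$ and let $u_n$ be the first point of $\pi_n$ in $(T,\infty)$. For large $n$ it belongs to $\tau_n$, so
\[
\sum_{\tau_n\ni r\le T}P^n(r,r^*)=J(u_n)+E_n(u_n)\longrightarrow J(T).
\]
This proves (ii).
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:sharp} and Proposition~\ref{prop:intro}]
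(i) We may assume $S_0\ne\emptyset$. Choose $c\in(0,\min S_0)$ such that $x$ is not constant on $[0,c)$. Then
\[
\mu_n:=\int_0^c|x^n-x|\,ds>0\qquad\text{for all }n.
\]
Indeed, if $x=x^n$ on $[0,c)$, then $x$ is constant on each cell there and $x(u)=x(u^+)$, so $x$ is constant on $[0,c)$.

\emph{Windows.}
Any interval $(a,b]$ meeting $S_0$ contains an isolated point of $S_0$, namely $\min(S_0\cap(a,b])$. Let $(t_j)$ list the isolated points, each infinitely often. Since $t_j\in U(x)$, we can choose disjoint intervals $W_j=[a_j,b_j]$ such that
\[
c<a_j<b_j<t_j<a_j+1/j,\qquad[a_j,t_j)\cap S_0=\emptyset,
\]
and the variation of $x$ on $(a_j,b_j)$ exceeds $j^2$. Each $t\notin S_0$ has a neighbourhood meeting only finitely many windows. If $t\in S_0$, then some interval $[t,t+\eta]$ meets no window, because $S_0$ is well-ordered. The windows to the left of such a $t$ satisfy $t_j\le t$.

\emph{Construction.}
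Put $d_j(y)=\int_0^{a_j}|y-x|\,ds$. Then $d_j(x^n)\ge\mu_n$, and $d_j(x^n)\to0$ as $n\to\infty$. We define integers $N_j,n_j$ and finite sets $L_j$ by induction. Choose $N_j$ larger than all elements of $L_1,\dots,L_{j-1}$, and such that $\pi_n$ meets $(b_j,t_j)$ for all $n\ge N_j$. Put
\[
\eta_j=\min\big(\{1/j\}\cup\{\mu_n:n<N_j\}\big).
\]
Variation is lower semicontinuous under pointwise convergence, so there is $n_j$ with
\[
d_j(x^{n_j})<\eta_j,\qquad\sum_{a_j<u<b_j}|\Delta x^{n_j}(u)|>j^2.
\]
Let $\psi_j:\R_+\to[0,1]$ be continuous, have compact support in $(0,\eta_j)$, and equal $1$ at $d_j(x^{n_j})$. Put $\kappa_j=\psi_j\circ d_j$ and $L_j=\{n:\kappa_j(x^n)\ne0\}$. The set $L_j$ is finite, contains $n_j$, and lies in $[N_j,\infty)$. In particular the sets $L_j$ are disjoint.

Let $Z_j$ be the finite set of values taken on $[0,b_j]$ by the paths $x^n$, $n\in L_j$. Choose a smooth $\gamma_j:\R^m\to\R^m$ with $\gamma_j(\xi)=\xi-z$ near each $z\in Z_j$. Choose $\phi_j\in C_c^\infty((a_j,b_j),\R^m)$ with $|\phi_j|\le1/j$ and
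\[
\phi_j(u)\cdot\Delta x^{n_j}(u)=|\Delta x^{n_j}(u)|/j\qquad(a_j<u<b_j).
\]
Define the causal functional
\begin{equation}\label{eq:F}
F(t,y_t)=\sum_j\kappa_j(y)\,\phi_j(t)\cdot\gamma_j(y(t)).
\end{equation}

\emph{Continuity.}
Every $t$ has a right neighbourhood meeting finitely many windows, so $F$ may be differentiated term by term. Let $G$ be one of $F$, $\D F$, $\nabla^kF$. Its $j$-th term has the form $\kappa_j(y)g_j(t,y(t))$, where $g_j$ is continuous and vanishes for $t$ outside a compact subset of $(a_j,b_j)$. Each term is a continuous functional, since $d_j(y^n)\to d_j(y)$. This settles the continuity conditions at times $t\notin S_0$.

Let $t\in S_0$ and $y\in D$. Then $G$ vanishes at all times in $[t,t+\eta]$. We must show that its values at $(u,y_u)$, $(u,y_{u-})$, $(u,y^n_u)$ and $(u,y^n_{u-})$ tend to zero as $u\uparrow t$ and $n\to\infty$. We may assume that $u\in W_j$, and then $j\to\infty$ and $a_j\to t$.

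If $y\ne x$ somewhere on $[0,t)$, then $d_j(y)$ and $d_j(y^n)$ are eventually bounded away from zero. Since $\eta_j\to0$, all four values eventually vanish.

If $y=x$ on $[0,t)$, then $\kappa_j(y)=0$. Moreover $y^n=x^n$ on $[0,t'_n)$, so $d_j(y^n)\ge\mu_n$ as soon as $t'_n\ge c$. If $\kappa_j(y^n)\ne0$, it follows that $n\ge N_j$, hence $b_j<t'_n$. Then $y^n=x^n$ on $[0,b_j]$ and $n\in L_j$, so $y^n(u)$ and $y^n(u-)$ lie in $Z_j$. At these points $\gamma_j$ vanishes, its first derivative is the identity, and its higher derivatives vanish. The values of $G$ are therefore at most $1/j$ in norm. This proves that $G$ is continuous.

\emph{Riemann sums.}
Since $\kappa_j(x)=0$ for all $j$, the functional and its derivatives vanish along $x$, and $J=0$. The same computation at the points of $Z_j$ gives
\[
P^n(u)=\sum_j\kappa_j(x^n)\,\phi_j(u)\cdot\Delta x^n(u).
\]
Near a time $t\notin S_0$ this vanishes for large $n$, so $t$ is not singular. If $(a,b]$ meets $S_0$, it contains infinitely many windows $W_j$. For each of them only the $j$-th term contributes at level $n_j$, and $\sum_{u\in\pi_{n_j}\cap(a,b]}P^{n_j}(u)>j$. By \eqref{eq:pointwise}, all points of $S_0$ are singular. This proves (i). Proposition~\ref{prop:intro} is the case $p=2$, $S_0=\{T\}$.

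(ii) Here $R=0$ and $J$ is continuous. Suppose that $t\in S(F,x)$ and that $x$ has finite variation on $[s,t]$ for some $s<t$. Replacing $t$ by the least singular time in $(s,t]$, we may assume that $(s,t)$ contains none. As in the proof of Theorem~\ref{thm:local}, $[s,b]$ is regular for every $b\in(s,t)$, and so is some $[t,t+\eta]$. By (L2), there is a constant $C$ such that, for all $b<t$ close to $t$,
\[
\limsup_n\sum_{w\in\pi_n\cap[b'_n,t'_n]}|P^n(w)|\le C\operatorname{Var}(x;[b,t]).
\]
As $b\uparrow t$, this bound and the oscillation of $J(0,\cdot)$ on $[b,t]$ tend to zero. Splitting the Riemann sums at $b'_n$ and $t''_n$ shows that $[s,t+\eta]$ is regular, a contradiction.
\end{proof}

\begin{proof}[\bf Proof of Proposition~\ref{prop:series}]
Let $s_j=1-2^{-j}$ and $x=\sum_{j\ge1}(-1)^jj^{-1}\I_{[s_j,\infty)}$. Each non-zero increment of $x^n$ is the sum of a block of consecutive terms of an alternating series, so it is bounded by the first term of the block. Hence $\sum_u|\Delta x^n(u)|^{3/2}\le\sum_jj^{-3/2}$, and $x\in V_p$ by Remark~\ref{rem:Vp}.

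We use \eqref{eq:F}, summed over $j\ge2$, with the following data. Fix $c\in(s_1,s_2)$ and disjoint windows with $c<a_j<s_j<b_j<s_{j+1}$. Choose $N_j$ such that $\pi_n$ meets $(b_j,s_{j+1})$ for $n\ge N_j$, and define $\mu_n,\eta_j,d_j$ as before. This time let $\psi_j$ have support in $[0,\eta_j)$, with $\psi_j(0)=1$. Let $Z_j$ be the finite set $x([0,s_{j+1}))$ and choose $\gamma_j$ as before. Take $\phi_j\in C_c^\infty(a_j,b_j)$ with $|\phi_j|\le1/\log j$ and $\phi_j(s_j)=(-1)^j/\log j$.

The windows accumulate only at $t=1$, so continuity needs to be checked only there. If $y\ne x$ somewhere on $[0,1)$, the previous argument is unchanged. If $y=x$ on $[0,1)$, then for large $n$ the condition $\kappa_j(y^n)\ne0$ again forces $n\ge N_j$. On $[0,b_j]$, both $y$ and these paths $y^n$ take their values in $Z_j$. So along them $F$ and its derivatives are bounded by $1/\log j$ on $W_j$, and continuity follows.

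Along $x$ we have $F=0$, $\nabla F(s_j,x_{s_j-})=\phi_j(s_j)$, and $\nabla^kF=0$ for $k\ge2$. Therefore $R(s_j)=-1/(j\log j)$ for $j\ge2$, while $R=0$ at all other times. The series diverges to $-\infty$.
\end{proof}

\end{document}
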